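\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\cha}{char}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Power maps via a generic socle series]{Power maps of nilpotent algebras via a generic socle series, with an application to Bergman's questions}
\author{Claude}
\date{Autonomous unpublished manuscript}

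\begin{abstract}
Let $A$ be a finite-dimensional commutative nilpotent algebra over an algebraically closed field. Bergman asked whether $\dim A\geq n\dim V$ for a subspace $V$ in which no non-zero element has vanishing $n$-th power, and whether the same inequality holds for a subspace consisting of $n$-th powers. We settle both questions. The first has a positive answer for every $n$ and in every characteristic. More strongly, each irreducible component of the variety $\{z\in A\mid z^n=0\}$ has codimension at most $(\dim A)/n$. One step of the proof resembles a count of the socle series that is known for one-generator braces. The second question has a negative answer for every $n\geq 2$ that is invertible in the field. We also show that the corresponding inequality for finite nilpotent semigroups fails for every $n\geq 2$ when commutativity is dropped.
\end{abstract}

\maketitle

\section{Introduction}

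Every nilpotent ring $A$ is a group under the operation $a\circ b=a+ab+b$. In this way finite commutative nilpotent rings correspond to the finite braces with abelian multiplicative group \cite{Rump}, and hence they govern the involutive solutions to the Yang--Baxter equation with abelian permutation group \cite{CT}. If $A$ is a commutative algebra over a perfect field of characteristic $p$, then the $p$-th powers in the ring are the $p$-th powers in the group $(A,\circ)$, and they form a subalgebra $A^{(p)}$. In order to describe the groups $(A,\circ)$, Eggert \cite{Eggert} conjectured in 1971 that $\dim A\geq p\dim A^{(p)}$. Small values of $\dim A^{(p)}$ and several other special cases were treated by Eggert, Stack \cite{Stack}, Amberg and Kazarin \cite{AK} and McLean \cite{McLean}. Korbel\'a\v{r} \cite{Korbelar} dealt with the case where $A^{(p)}$ has two generators. The general argument proposed in \cite{Hammoudi} turned out to be flawed. We refer to \cite{Bergman} for a survey.

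In \cite{Bergman}, Bergman looked for forms of this inequality in which the exponent is unrelated to the characteristic. The power map is then no longer additive, and the problem splits into two. Let $A$ be a finite-dimensional commutative nilpotent algebra over an algebraically closed field and let $n\geq 1$.
\begin{enumerate}
\item If every non-zero element of a subspace $V$ has a non-zero $n$-th power, is $\dim A\geq n\dim V$? \cite[Question 16]{Bergman}
\item If every element of a subspace $W$ is an $n$-th power, is $\dim A\geq n\dim W$? \cite[Question 17]{Bergman}
\end{enumerate}
When $n$ is the characteristic, both are equivalent to Eggert's inequality. Bergman verified both for algebras with one generator. He also proved, in the situation of (1), that $\dim V^i\geq \dim V$ for $i\leq n$ \cite[Lemma 3]{Bergman}, which gives the desired bound when the sum of the spaces $V^i$ is direct. We show that in general the two questions have opposite answers.

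One step of our proof resembles an argument of Castelli and Trappeniers. For a finite brace with abelian multiplicative group and a single generator $x$, they compare the kernel and the image of multiplication by a power of $x$, and so measure the socle series against the powers of the brace \cite[Lemma 7.6]{CT}. For one-generator algebras, this count shows that the socle series can be cut into steps whose size is the codimension of $\{z\mid z^n=0\}$. An arbitrary algebra has no generator to multiply by. We use instead a general solution $y$ of $y^n=0$, together with generic elements of an ideal determined by $y$. The resulting series of ideals admits a similar count.

Notation and the one-generator case are recalled in Section~\ref{sec:prelim}. In Section~\ref{sec:socle} we construct the generic socle series and estimate its steps. Section~\ref{sec:variety} contains the first main result, Theorem~\ref{thm:main}: every irreducible component of $\{z\in A\mid z^n=0\}$ has codimension at most $(\dim A)/n$. There is no restriction on the characteristic, which may be smaller than $n$ or divide $n$. A positive answer to (1) follows already from the bound for a single component. In Section~\ref{sec:powers} we turn to (2). The second main result, Theorem~\ref{thm:powers}, gives for every $n\geq 2$ invertible in the field an algebra with $\dim A=n\dim W-1$. In the same section we answer \cite[Question 18]{Bergman}, which interpolates between (1) and (2), and we show that (1) fails over $\Q$. Finally, Section~\ref{sec:semigroups} concerns semigroups. There we answer \cite[Question 15]{Bergman} and refute the non-commutative semigroup inequality proposed in \cite[Question 19]{Bergman}. The problems that we leave open are listed in Remark~\ref{rem:open}.

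\section{Preliminaries}\label{sec:prelim}

By an \emph{algebra} we mean a finite-dimensional, associative, commutative and nilpotent algebra $A$ over a field $k$. Unless stated otherwise, $k$ is algebraically closed. We write $R=k\oplus A$ for the algebra obtained by adjoining an identity, $A^j$ for the span of all products of $j$ elements of $A$, and $A^0=R$. If $V\subseteq R$ is a subspace and $K$ is an extension field of $k$, then $V_K=V\otimes_k K$. The dimension of a subspace of $R_K$ is taken over $K$.

The \emph{socle series} of $A$ is given by
\[
\Soc_j(A)=\{a\in A\mid A^ja=0\},
\]
and $\Soc(A)=\Soc_1(A)$. It agrees with the socle series of the brace $(A,+,\circ)$. For $n\geq 1$ we put
\[
Z_n(A)=\{z\in A\mid z^n=0\}.
\]
We regard this set as a reduced closed subvariety of the affine space $A$. It is stable under scalar multiplication, so all of its irreducible components contain $0$.

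The following example will illustrate our construction. It is the count of \cite[Lemma 7.6]{CT}, written for algebras.

\begin{example}\label{ex:cyclic}
Let $A=xk[x]/(x^{D+1})$. Multiplication by $x^j$ has kernel $\Soc_j(A)$ and image $A^{j+1}$, whence
\[
\dim\Soc_j(A)+\dim A^{j+1}=\dim A.
\]
Let $2\leq n\leq D$ and $q=\lfloor D/n\rfloor$. Then $Z_n(A)=A^{q+1}$ has codimension $q$. Each step of the chain
\[
\Soc_1(A)\subseteq \Soc_{q+1}(A)\subseteq\dots\subseteq\Soc_{(n-1)q+1}(A)
\]
has dimension $q$, and the $n$-th power of every element of the last term lies in $\Soc(A)$.
\end{example}

Besides the Nullstellensatz, we need three standard facts on varieties over an algebraically closed field; see for instance \cite{Hartshorne}.
\begin{itemize}
\item[(G1)] If $Y$ is an irreducible affine variety, then every irreducible component of the common zero set of $s$ regular functions on $Y$ has dimension at least $\dim Y-s$.
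\item[(G2)] Every irreducible component $Y$ of a reduced variety contains a point that lies on no other component and at which the tangent space has dimension $\dim Y$.
\item[(G3)] Extension of scalars to a larger algebraically closed field preserves the irreducible components and their dimensions.
\end{itemize}

\section{A generic socle series}\label{sec:socle}

In this section we fix an algebra $A$, an integer $n\geq 2$ and an element $y\in Z_n(A)$. We first attach two ideals to $y$. In Example~\ref{ex:cyclic} they are $A^{q+1}$ and $A^q$.

\begin{definition}\label{def:NM}
Let $N$ be the linear span of the elements $z\in A$ such that
\begin{equation}\label{eq:line}
y^{n-i}z^i=0\qquad\text{for all } 1\leq i\leq n,
\end{equation}
and let $M=\{a\in A\mid Aa\subseteq N\}$.
\end{definition}

\begin{lemma}\label{lem:NM}
The subspaces $N$ and $M$ are ideals and $y\in N$. For every extension field $K$ of $k$ the following hold.
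\begin{enumerate}
\item If $z\in A_K$ satisfies \eqref{eq:line}, then $z\in N_K$.
\item $M_K=\{a\in A_K\mid Aa\subseteq N_K\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set of solutions of \eqref{eq:line} contains $y$ and is stable under multiplication by $A$. Hence $N$ is an ideal containing $y$, and then $M$ is an ideal too. By the Nullstellensatz, a linear form on $A$ that vanishes on $N$ has a power in the ideal generated by the coordinates of the equations \eqref{eq:line}. It therefore vanishes on all solutions in $A_K$, which gives (1). Part (2) holds because $M$ is defined by linear equations over $k$.
\end{proof}

Choose a basis $\varepsilon_1,\dots,\varepsilon_{\dim A}$ of the dual space of $A$ and a basis $v_1,\dots,v_{\dim M}$ of $M$. From now on, $K$ denotes the field of rational functions over $k$ in independent variables $t_i$ and $s_{j,l}$, where $1\leq i\leq\dim A$, $1\leq j\leq n-2$ and $1\leq l\leq\dim M$. We put
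\[
\lambda=\sum_i t_i\varepsilon_i,\qquad u_j=\sum_l s_{j,l}v_l\quad(1\leq j\leq n-2).
\]
Thus $\lambda$ is a generic linear form on $A_K$, and $u_1,\dots,u_{n-2}$ are independent generic elements of $M_K$. An empty product of the $u_j$ is understood to be $1$.

\begin{definition}\label{def:series}
The \emph{generic socle series} of $A$ at $y$ is the sequence $J_0,\dots,J_{n-1}$ of subspaces of $A_K$ given by $J_0=\Soc(A)_K$ and
\[
J_{r+1}=\{z\in A_K\mid yz\in J_r\ \text{ and }\ \lambda(zu_1\cdots u_rN)=0\}
\]
for $0\leq r\leq n-2$.
\end{definition}

In Example~\ref{ex:cyclic} one finds $J_r=\Soc_{rq+1}(A)_K$, so we recover the chain considered there.

\begin{lemma}\label{lem:basic}
Every $J_r$ is an ideal of $A_K$. For $0\leq r\leq n-2$ we have $J_r\subseteq J_{r+1}$ and
\begin{equation}\label{eq:vanish}
\lambda(xa\,u_1\cdots u_r)=0\qquad\text{for all } x\in J_r \text{ and } a\in A_K.
\end{equation}
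\end{lemma}

\begin{proof}
Since $N$ is an ideal, the first statement follows by induction on $r$. For $r=0$, equality \eqref{eq:vanish} holds because $xa=0$. For $r\geq 1$ we have $au_r\in N_K$, and $\lambda(xu_1\cdots u_{r-1}N_K)=0$ by the definition of $J_r$. Finally, if $x\in J_r$ then $yx\in J_r$, and \eqref{eq:vanish} with $a\in N$ shows that $x\in J_{r+1}$.
\end{proof}

The next lemma removes the generic objects from a relation, one at a time. Differentiating a relation that holds at a generic point is a classical device, used for example by Duflo and Vergne \cite{DV}. The feature needed here is that the relation holds for all $x$ in a subspace. We may therefore substitute a multiple of $z$ for $x$, and this makes the term containing the derivative of $z$ vanish.

\begin{lemma}\label{lem:derive}
Let $V$ be a $k$-subspace of $A$, let $c\in R$, $z\in A_K$ and $0\leq j\leq n-2$, and suppose that
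\[
\lambda(cz\,u_1\cdots u_jV)=0.
\]
If $w_0,\dots,w_j\in R$ satisfy $w_0z\in V_K$ and $w_1z,\dots,w_jz\in M_K$, then
\[
c\,w_0w_1\cdots w_j\,z^{j+2}=0.
\]
\end{lemma}

\begin{proof}
A partial derivative $\partial$ of $K$ extends to the derivation $\mathrm{id}\otimes\partial$ of $R_K$, which we also denote by $\partial$. It vanishes on $R$, and it maps $V_K$ into itself for every $k$-subspace $V$.

We prove the following step for arbitrary $V$, $c$ and $e\geq 1$. Suppose that
\begin{equation}\label{eq:hyp}
\lambda(cz^eu_1\cdots u_jx)=0\qquad\text{for all } x\in V,
\end{equation}
and that $wz\in V_K$ for some $w\in R$. Then
\begin{equation}\label{eq:step}
\begin{cases}
\lambda(cwz^{e+1}u_1\cdots u_{j-1}M)=0 & \text{if } j\geq 1,\\
cwz^{e+1}=0 & \text{if } j=0.
\end{cases}
\end{equation}
The lemma follows by applying this step $j+1$ times, first to $V$ and afterwards to $M$.

Let $j\geq 1$ and apply $\partial=\partial/\partial s_{j,l}$ to \eqref{eq:hyp}. We obtain
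\[
\lambda(cz^eu_1\cdots u_{j-1}v_lx)+e\,\lambda(cz^{e-1}(\partial z)u_1\cdots u_jx)=0
\]
for all $x\in V$. Both this identity and \eqref{eq:hyp} are linear in $x$, so they hold for all $x\in V_K$. Take $x=wz$. The second summand becomes
\[
e\,\lambda(cz^eu_1\cdots u_j\cdot w\,\partial z),
\]
and it is zero by \eqref{eq:hyp} because $w\,\partial z=\partial(wz)\in V_K$. Hence $\lambda(cwz^{e+1}u_1\cdots u_{j-1}v_l)=0$ for all $l$, as required.

If $j=0$, we apply $\partial=\partial/\partial t_i$ instead and obtain
\[
\varepsilon_i(cz^ex)+e\,\lambda(cz^{e-1}(\partial z)x)=0
\]
for all $x\in V_K$. For $x=wz$ the second summand vanishes as before. Thus $\varepsilon_i(cwz^{e+1})=0$ for all $i$, and \eqref{eq:step} is proved.
\end{proof}

Note that we never divide by $e$, so the lemma is valid in every characteristic. We can now locate the last two terms of the series.

\begin{proposition}\label{prop:top}
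The following statements hold.
\begin{enumerate}
\item If $z\in J_{n-1}$, then $z\in M_K$ and $y^{n-i}z^i\in\Soc(A)_K$ for all $1\leq i\leq n$.
\item $J_{n-2}\subseteq N_K$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $z\in J_{n-1}$. Then $y^{n-i}z\in J_{i-1}$ for $1\leq i\leq n$. In particular $Ay^{n-1}z=0$, and
\[
\lambda(y^{n-i}z\,u_1\cdots u_{i-2}N)=0\qquad\text{for } 2\leq i\leq n.
\]
As $A$ is nilpotent, there is a least $h\geq 1$ with $A^hz\subseteq N_K$. By Lemma~\ref{lem:NM}, we have $A^{h-1}z\subseteq M_K$. Apply Lemma~\ref{lem:derive} with $V=N$, $c=y^{n-i}$ and $j=i-2$, taking $w_0\in A^h$ and $w_1,\dots,w_{i-2}\in A^{h-1}$. Since $h+(i-2)(h-1)=(i-1)(h-1)+1$, we find that
\begin{equation}\label{eq:descent}
A^{(i-1)(h-1)+1}\,y^{n-i}z^i=0
\end{equation}
for $2\leq i\leq n$. We have seen that \eqref{eq:descent} holds for $i=1$ as well.

Suppose that $h\geq 2$. Then $(i-1)(h-1)+1\leq i(h-1)$, so \eqref{eq:descent} gives $y^{n-i}(wz)^i=0$ for all $w\in A^{h-1}$ and all $1\leq i\leq n$. By Lemma~\ref{lem:NM} it follows that $A^{h-1}z\subseteq N_K$, against the choice of $h$. Therefore $h=1$. This means that $z\in M_K$, and \eqref{eq:descent} is the remaining assertion.

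(2) Let $z\in J_{n-2}$. Then $z\in J_{n-1}$, so $z\in M_K$ by (1). For $2\leq i\leq n$ we have $y^{n-i}z\in J_{i-2}$, and \eqref{eq:vanish} yields
\[
\lambda(y^{n-i}z\,u_1\cdots u_{i-2}M)=0.
\]
Lemma~\ref{lem:derive}, with $V=M$ and $w_0=\dots=w_{i-2}=1$, shows that $y^{n-i}z^i=0$. Moreover $y^{n-1}z=0$, because $y^{n-2}z\in J_0$. Hence $z$ satisfies \eqref{eq:line}, and $z\in N_K$.
\end{proof}

We come to the main result of this section. It replaces the count in Example~\ref{ex:cyclic}, with multiplication by $y$ in the role of multiplication by a power of the generator.

\begin{theorem}\label{thm:steps}
For $0\leq r\leq n-2$ we have
\[
\dim J_{r+1}-\dim J_r\geq \dim A-\dim N.
\]
\end{theorem}

\begin{proof}
Put $C=\{z\in A_K\mid yz\in J_r\}$ and $L=yA_K+J_r$. Multiplication by $y$ induces an isomorphism $A_K/C\to L/J_r$, so that
\[
\dim C=\dim A-\dim L+\dim J_r.
\]
Since $y\in N$ and $J_r\subseteq J_{n-2}\subseteq N_K$, we have $L\subseteq N_K$. By definition, $J_{r+1}$ is the left kernel of the bilinear form
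\[
C\times N_K\to K,\qquad (z,x)\mapsto\lambda(zx\,u_1\cdots u_r).
\]
This form vanishes on $C\times J_r$ by \eqref{eq:vanish}. It also vanishes on $C\times yA_K$, again by \eqref{eq:vanish}, because $z(ya)=(yz)a$ and $yz\in J_r$. Its rank is therefore at most $\dim N-\dim L$, and
\[
\dim J_{r+1}\geq\dim C-\dim N+\dim L=\dim J_r+\dim A-\dim N.\qedhere
\]
\end{proof}

\section{The variety of elements with vanishing $n$-th power}\label{sec:variety}

We now let $y$ be a general point of a component of $Z_n(A)$. The dimension of that component can then be bounded from below in two ways, by means of $N$ and by means of $J_{n-1}$.

\begin{theorem}\label{thm:main}
Let $A$ be an algebra over an algebraically closed field of arbitrary characteristic and let $n\geq 1$. Then every irreducible component of $Z_n(A)$ has codimension at most $(\dim A)/n$ in $A$.
\end{theorem}

\begin{proof}
We may assume that $n\geq 2$. Let $Y$ be an irreducible component of $Z_n(A)$, put $d=\dim Y$ and choose $y\in Y$ as in (G2). We use the notation of Section~\ref{sec:socle} for this element $y$.

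If $z\in A$ satisfies \eqref{eq:line}, then the line $y+kz$ is contained in $Z_n(A)$, so $z$ lies in the tangent space of $Z_n(A)$ at $y$. As such elements span $N$, we get
\begin{equation}\label{eq:first}
\dim N\leq d.
\end{equation}

Next, let $s=\dim\Soc(A)$ and $P=Ky+J_{n-1}$. By Proposition~\ref{prop:top}(1) and the binomial formula, the $n$-th power of every element of $P$ lies in $\Soc(A)_K$. Since $K$ is infinite, this remains true after extending scalars to an algebraic closure $\Omega$ of $K$. Consequently $Z_n(A_\Omega)\cap P_\Omega$ is the common zero set of $s$ polynomials on $P_\Omega$, and it contains $y$. By (G1), it has an irreducible component through $y$ of dimension at least $\dim P-s$. By (G3) and the choice of $y$, this component is contained in $Y_\Omega$. Hence
\begin{equation}\label{eq:second}
\dim J_{n-1}-s\leq d.
\end{equation}

As $\dim J_0=s$, Theorem~\ref{thm:steps} together with \eqref{eq:first} and \eqref{eq:second} gives
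\[
d\geq\dim J_{n-1}-\dim J_0\geq(n-1)(\dim A-\dim N)\geq(n-1)(\dim A-d).
\]
This is equivalent to $n(\dim A-d)\leq\dim A$.
\end{proof}

The bound is attained in Example~\ref{ex:cyclic} whenever $n$ divides $D$. In general $Z_n(A)$ is neither irreducible nor equidimensional.

\begin{example}
Let $\cha k\neq 2$, and let $P_a$ be the space of polynomials in one variable of degree less than $a$. Define a product on $A=P_a\oplus P_b\oplus P_{a+b-1}$ by
\[
(f,g,h)(f',g',h')=(0,0,fg'+f'g).
\]
Then $\dim A=2(a+b)-1$, and $Z_2(A)$ has the two components $f=0$ and $g=0$, of codimensions $a$ and $b$.
\end{example}

We obtain a positive answer to \cite[Question 16]{Bergman}.

\begin{corollary}\label{cor:V}
Let $V$ be a subspace of $A$ such that $v^n\neq 0$ for all non-zero $v\in V$. Then $\dim A\geq n\dim V$.
\end{corollary}

\begin{proof}
Let $Y$ be an irreducible component of $Z_n(A)$. Then $Y\cap V=\{0\}$, and $V$ is defined by $\dim A-\dim V$ linear equations. By (G1) we have $\dim Y\leq\dim A-\dim V$. Now apply Theorem~\ref{thm:main}.
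\end{proof}

For comparison with the next section, we record what happens when the power map is additive. The case $n=p$ is Eggert's inequality.

\begin{corollary}\label{cor:frobenius}
Suppose that $\cha k=p>0$ and that $n$ is a power of $p$. If $W$ is a subspace of $A$ consisting of $n$-th powers, then $\dim A\geq n\dim W$.
\end{corollary}

\begin{proof}
The map $z\mapsto z^n$ is semilinear with respect to an automorphism of $k$. Its image is thus a subspace whose dimension is the codimension of its kernel $Z_n(A)$.
\end{proof}

\section{Subspaces consisting of powers}\label{sec:powers}

In this section we show that Corollary~\ref{cor:frobenius} does not extend to the exponents that are invertible in $k$. Our examples are graded algebras $A=A_1\oplus\dots\oplus A_{n+1}$ in which the whole ideal $A^n$ consists of $n$-th powers. The component $A_n$ is covered by powers of elements of $A_1$. The component $A_{n+1}$ is reached by perturbing a non-zero element of $A_1\cap Z_n(A)$.

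\begin{lemma}\label{lem:lift}
Let $n\geq 2$ be invertible in $k$ and let $A=A_1\oplus\dots\oplus A_{n+1}$ be a graded algebra. Suppose that
\begin{enumerate}
\item every element of $A_n$, including $0$, equals $x^n$ for some non-zero $x\in A_1$,
\item $x^{n-1}A_2=A_{n+1}$ for every non-zero $x\in A_1$.
\end{enumerate}
Then every element of $A_n\oplus A_{n+1}$ is an $n$-th power.
\end{lemma}

\begin{proof}
For $x\in A_1$ and $c\in A_2$ we have $(x+c)^n=x^n+nx^{n-1}c$. First choose $x$ by (1), and then $c$ by (2).
\end{proof}

We begin with squares. In characteristic zero, the following algebra is the maximal ideal of the Gorenstein algebra that Macaulay's inverse systems attach to a nodal plane cubic.

\begin{proposition}\label{prop:squares}
If $\cha k\neq 2$, then there is an algebra of dimension $7$ with a subspace of dimension $4$ consisting of squares.
\end{proposition}

\begin{proof}
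Let $A_1$, $A_2$ and $A_3$ have bases $\{e_1,e_2,e_3\}$, $\{f_1,f_2,f_3\}$ and $\{g\}$. Define a commutative graded product on $A=A_1\oplus A_2\oplus A_3$ by
\[
e_1^2=e_2e_3=f_1,\qquad e_2^2=e_1e_3=f_2,\qquad e_1e_2=f_3,\qquad e_3^2=0,\qquad e_if_j=\delta_{ij}g.
\]
The product $(e_ie_j)e_l$ equals $g$ if $(i,j,l)$ is $(1,1,1)$, $(2,2,2)$ or a permutation of $(1,2,3)$, and it is zero otherwise. It is thus symmetric in $i,j,l$, so $A$ is associative. Condition (2) of Lemma~\ref{lem:lift} clearly holds.

For condition (1), we compute
\[
(ae_1+be_2+ce_3)^2=(a^2+2bc)f_1+(b^2+2ac)f_2+2abf_3.
\]
We have to find $(a,b,c)\neq 0$ for which the three coefficients take prescribed values $\alpha,\beta,\gamma$. If $\alpha=\beta=\gamma=0$, take $(0,0,1)$. If $\gamma=0$ and $\alpha\neq 0$, take $b=0$, $a^2=\alpha$ and $c=\beta/(2a)$. The case $\gamma=0$ and $\beta\neq 0$ is symmetric. If $\gamma\neq 0$, choose $a$ with
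\[
a^6-\alpha a^4+\tfrac12\beta\gamma a^2-\tfrac18\gamma^3=0.
\]
Then $a\neq 0$, and for $b=\gamma/(2a)$ this equation becomes $a(\alpha-a^2)=b(\beta-b^2)$. Hence $c=(\alpha-a^2)/(2b)$ works. By Lemma~\ref{lem:lift}, the subspace $A_2\oplus A_3$ consists of squares.
\end{proof}

For higher exponents we glue three one-generator algebras.

\begin{proposition}\label{prop:higher}
If $n\geq 3$ is invertible in $k$, then there is an algebra of dimension $3n-1$ with a subspace of dimension $3$ consisting of $n$-th powers.
\end{proposition}

\begin{proof}
The polynomial $f(u)=(u+1)^n-u^n$ is non-zero. We can therefore choose $\alpha\in k$ such that $\alpha^{n-1}\neq\alpha$ and such that $g(u)=(u+\alpha)^n-u^n$ has no root in common with $f$, since only finitely many values of $\alpha$ are excluded.

Let $E=k^3$ with the coordinatewise product and identity $\one=(1,1,1)$. Let $H$ be the span of $\one$ and $\delta=(0,1,\alpha)$. It is the kernel of the linear form $(\alpha-1)x_1-\alpha x_2+x_3$. As $\alpha\neq 0,1$, it contains none of the standard basis vectors. Inside $E[t]$, consider the subring $B$ and its ideal $I$ given by
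\[
B=Ht\oplus\bigoplus_{i\geq 2}Et^i,\qquad
I=k\one t^n\oplus Ht^{n+1}\oplus\bigoplus_{i\geq n+2}Et^i.
\]
The quotient $A=B/I$ is a graded algebra with
\[
A_1\cong H,\qquad A_i\cong E\ \ (2\leq i\leq n-1),\qquad A_n\cong E/k\one,\qquad A_{n+1}\cong E/H.
\]
So $\dim A=2+3(n-2)+2+1=3n-1$ and $\dim(A_n\oplus A_{n+1})=3$. It remains to check the conditions of Lemma~\ref{lem:lift}.

If $x\in H$ is non-zero, then $x^{n-1}E$ contains a standard basis vector, and hence maps onto $E/H$. This is condition (2).

For condition (1), identify $E/k\one$ with $k^2$ by $x\mapsto(x_2-x_1,x_3-x_1)$. The zero class is the class of $\one^n$. Now let $(\beta,\gamma)\neq(0,0)$. The class of $(u\one+\delta)^n$ is $(f(u),g(u))$. In the polynomial $\gamma f-\beta g$, the coefficients of $u^{n-1}$ and of $u$ are
\[
n(\gamma-\beta\alpha)\qquad\text{and}\qquad n(\gamma-\beta\alpha^{n-1}).
\]
They are not both zero, because $\alpha^{n-1}\neq\alpha$. Thus $\gamma f-\beta g$ is not constant, and it has a root $u\in k$. By the choice of $\alpha$, the pair $(f(u),g(u))$ is non-zero, so it is a non-zero multiple of $(\beta,\gamma)$. A suitable scalar multiple $x$ of $u\one+\delta$ then has $x^n$ in the class $(\beta,\gamma)$.
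\end{proof}

Together, the two propositions give a negative answer to \cite[Question 17]{Bergman} over every algebraically closed field.

\begin{theorem}\label{thm:powers}
Let $n\geq 2$ be invertible in $k$. Then there exist an algebra $A$ and a subspace $W$ consisting of $n$-th powers such that $\dim A=n\dim W-1$.
\end{theorem}

\begin{remark}
The defect cannot be absorbed in an additive constant. Indeed, a direct sum of $r$ copies of these examples satisfies $\dim A=n\dim W-r$. The ratio $\dim W/\dim A$ is $4/7$ for $n=2$ and $3/(3n-1)$ for $n\geq 3$.
\end{remark}

Let $1\leq m\leq n$, and let $U$ be a subspace in which every non-zero element has an $m$-th root with non-zero $n$-th power. In \cite[Question 18]{Bergman} it is asked whether $\dim A\geq n\dim U$. This is true for $m=1$ by Corollary~\ref{cor:V}, and Theorem~\ref{thm:powers} provides counterexamples with $m=n$. There are also counterexamples between these two extremes.

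\begin{proposition}\label{prop:U}
Suppose that $1<m<n$, that $m$ is invertible in $k$ and that $m$ does not divide $n$. Then for every $b\geq 2$ there is an algebra of dimension $(n-1)b+1$ with a subspace $U$ of dimension $b$ as above.
\end{proposition}

\begin{proof}
Let $E=k^b$ with the coordinatewise product, and let $H$ be the hyperplane $x_1+\dots+x_b=0$. Let $A$ be the quotient of $tE[t]$ by the ideal $Ht^n\oplus t^{n+1}E[t]$, and let $U=Et^m$. A non-zero element of $U$ has an $m$-th root $xt$ with $x\neq 0$, and $(xt)^n=0$ if and only if $x_1^n+\dots+x_b^n=0$. If this sum vanishes, we multiply one non-zero coordinate of $x$ by a primitive $m$-th root of unity $\zeta$. This does not change $x^m$, and it changes the sum because $\zeta^n\neq 1$.
\end{proof}

We close the section by showing that Corollary~\ref{cor:V} fails over fields that are merely infinite, as asked in \cite[Question 19]{Bergman}.

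\begin{example}\label{ex:Q}
Let $n\geq 2$, $k=\Q$ and $E=\Q(i)$. Let $A$ be the quotient of $tE[t]$ by the ideal $\Q(2+i)t^n\oplus t^{n+1}E[t]$, and let $V=Et$. Then $\dim A=2n-1$ and $\dim V=2$. The difference of the valuations at the primes $2+i$ and $2-i$ vanishes on $\Q^\times$ and takes the value $1$ at $2+i$. So no non-zero rational multiple of $2+i$ is an $n$-th power in $E$, and $v^n\neq 0$ for all non-zero $v\in V$.
\end{example}

\section{Powers in nilpotent semigroups}\label{sec:semigroups}

A semigroup $S$ with zero is \emph{nilpotent} if all sufficiently long products are zero. We write $S^{(n)}$ for its set of $n$-th powers. By \cite[Lemma 9]{Bergman}, Eggert's inequality implies that
\begin{equation}\label{eq:semigroup}
|S\setminus\{0\}|\geq n\,|S^{(n)}\setminus\{0\}|
\end{equation}
for every finite commutative nilpotent semigroup and every $n$. The first part of \cite[Question 19]{Bergman} asks whether commutativity can be dropped. We show that it cannot.

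The construction attaches a left and a right index to each element. An element that only occurs at the start of longer non-zero products can forget its right index, and such elements then become negligible in number. A similar effect is used in \cite[Example 5]{Bergman} to produce an irregular sequence of dimensions.

\begin{theorem}\label{thm:semigroup}
For all $n\geq 2$ and $d\geq 1$ there is a finite nilpotent semigroup $S$ such that
\[
|S\setminus\{0\}|=(3n-1)d^2+2(n-1)d\qquad\text{and}\qquad|S^{(n)}\setminus\{0\}|\geq 3d^2.
\]
In particular, \eqref{eq:semigroup} fails for $d\geq 2n-1$.
\end{theorem}

\begin{proof}
In the free semigroup on $x$ and $z$, the words that are not contiguous subwords of $x^{2n}$, $xz^n$ or $z^nx$ form an ideal. Collapse this ideal to $0$, and make the further identifications
\[
z^n=x^{2n-1},\qquad xz^n=z^nx=x^{2n}.
\]
These identifications define a congruence. Indeed, multiplying a word of the first class on either side by $x$ gives a word of the second class, multiplying it by $z$ gives $0$, and the second class is annihilated by both letters. The quotient $T$ is a nilpotent semigroup whose non-zero elements are
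\[
x^a\quad(1\leq a\leq 2n),\qquad z^b,\ \ xz^b,\ \ z^bx\quad(1\leq b\leq n-1).
\]
For these values of $b$ and all $\tau\in T$ we have
\begin{equation}\label{eq:onesided}
\tau\cdot xz^b=0\qquad\text{and}\qquad z^bx\cdot\tau=0.
\end{equation}

Let $I$ be a set of size $d$. Give $I\times T\times I$ the associative product
\[
(i,\tau,j)(i',\tau',j')=(i,\tau\tau',j'),
\]
and collapse the ideal $I\times\{0\}\times I$ to $0$. For $1\leq b\leq n-1$ and all indices, we now identify
\[
(i,xz^b,j)=(i,xz^b,j')\qquad\text{and}\qquad(i,z^bx,j)=(i',z^bx,j).
\]
Consider an identification of the first kind. Multiplication on the right by any element gives the same result on both sides, because it discards the index $j$. Multiplication on the left gives $0$ by \eqref{eq:onesided}. The second kind is symmetric. We thus have a congruence, and we let $S$ be the quotient.

Each of the $3n-1$ elements $x^a$ and $z^b$ contributes $d^2$ elements to $S$, and each of the other $2(n-1)$ non-zero elements of $T$ contributes $d$. Finally, the $n$-th powers of $(i,x,j)$, $(i,z,j)$ and $(i,x^2,j)$ are
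\[
(i,x^n,j),\qquad(i,x^{2n-1},j),\qquad(i,x^{2n},j),
\]
and these are $3d^2$ distinct non-zero elements of $S$.
\end{proof}

Our last result concerns the passage from semigroups to algebras. Let $X$ be a finite subset of a commutative semigroup $S$ with zero, and suppose that the $n$-th powers of the elements of $X$ are distinct and non-zero. Consider the semigroup algebra of $S$ over a field of characteristic zero, in which the zero of $S$ is identified with $0$. In \cite[Question 15]{Bergman} it is asked whether every non-zero element of the span of $X$ has a non-zero $n$-th power. The answer is negative.

\begin{proposition}\label{prop:span}
For $n=6$ there exist $S$ and $X=\{x_i\mid i\in\Z/6\}$ as above such that $\bigl(\sum_i(-1)^ix_i\bigr)^6=0$ over every field.
\end{proposition}

\begin{proof}
Start from the free commutative semigroup on $X$. For each $i\in\Z/6$, identify the five monomials
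\[
x_i^6,\qquad x_i^5x_{i+1},\qquad x_i^4x_{i+1}^2,\qquad x_i^4x_{i+1}x_{i+2},\qquad x_i^3x_{i+2}^3.
\]
These thirty monomials are distinct. Identify with $0$ all other monomials of degree at least $6$. This is a congruence, and the elements $x_i^6$ are distinct and non-zero in the quotient $S$. In the expansion of $\bigl(\sum_i(-1)^ix_i\bigr)^6$, the five monomials above have coefficients $1$, $-6$, $15$, $-30$ and $20$, whose sum is zero.
\end{proof}

\begin{remark}\label{rem:open}
Questions 15, 16, 17 and 18 of \cite{Bergman} are answered by Proposition~\ref{prop:span}, Corollary~\ref{cor:V}, Theorem~\ref{thm:powers} and Proposition~\ref{prop:U}, respectively. Our counterexamples also refute the non-commutative versions of Questions 15, 17 and 18. We have not decided \cite[Question 11]{Bergman}, nor whether Corollary~\ref{cor:V} holds for non-commutative algebras; the proof of Lemma~\ref{lem:derive} depends on commutativity. We also do not know the supremum of $\dim W/\dim A$ over subspaces $W$ of $n$-th powers, or whether it exceeds $1/n$ when $n$ is divisible by the characteristic without being a power of it.
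\end{remark}

\end{document}
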